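\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ct}{C_{\rm tem}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}

\title{An integral test for equilibrium in the stochastic heat equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $\partial_tu=\frac12\partial_{xx}u+\sigma(u)\dot W$ on the real line, where $\dot W$ is space--time white noise and $\sigma$ is Lipschitz, bounded away from zero, and grows at a regular sublinear rate. The equation has no drift, and the variance of its solution always diverges. We prove that, from bounded initial data, the solution nevertheless converges in law as $t\to\infty$ if and only if $\int^\infty z^2\sigma(z)^{-4}\,\d z<\infty$. In that case the limit is an invariant law that does not depend on the initial data, and its one-point tail is comparable to $\int_h^\infty z^2\sigma(z)^{-4}\,\d z$. Otherwise the solution is not tight. When $\sigma(z)\asymp(1+|z|)^\gamma$, the transition occurs at $\gamma=3/4$, and for $\gamma<3/4$ every $L^p$ norm of the solution grows like $t^{1/(4(1-\gamma))}$.
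\end{abstract}

\section{Introduction and main results}

Let $\dot W$ be space--time white noise on $\R_+\times\R$. We study the real-valued solution of
\begin{equation}\label{she}
\partial_tu_t(x)=\tfrac12\partial_{xx}u_t(x)+\sigma(u_t(x))\,\dot W(t,x)\qquad(t>0,\ x\in\R),
\end{equation}
where $\sigma$ is Lipschitz continuous. As in Walsh \cite{Walsh}, this means that
\begin{equation}
u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R}p_{t-s}(x-y)\sigma(u_s(y))\,W(\d s\,\d y),
\end{equation}
where $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$.

The first theorem of Conus, Joseph and Khoshnevisan \cite{CJK} concerns the case $\inf\sigma>0$, in which the noise never switches off. Their paper shows that, at a fixed time, the tall peaks of $u_t$ depend strongly on $\sigma$ and on $u_0$. It also suggests that bounded and linear coefficients belong to different universality classes \cite[Remark 1.5]{CJK}. Here we ask what happens as $t\to\infty$ for the coefficients that lie in between. Does the solution keep growing, as it does for constant $\sigma$, or does it settle down? And does it remember $u_0$?

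Invariant laws for stochastic heat equations are known on bounded intervals \cite{M93}, in the presence of a dissipative drift (see \cite{AT} and its references), and for weak colored noise in three or more dimensions \cite{TZ,GL,CE}. None of these mechanisms is present in \eqref{she}. In fact, if $\inf\sigma>0$, then the It\^o isometry gives $\operatorname{Var}u_t(x)\ge c\sqrt t$, so no invariant law has bounded second moments. Chen and Xia \cite{CX} obtain upper bounds on moments for sublinear $\sigma$, and Kohatsu-Higa and Nualart \cite{KN} raise the question of the correct large-time normalization for nonlinear $\sigma$. We know of no earlier result that decides when the solution itself stays tight.

The following count suggests the answer. A peak of height $h$ has natural width $\ell=(h/\sigma(h))^2$, lifetime $\ell^2$, and mass $h\ell$. Near the level zero, the noise creates positive and negative mass at unit rate. Since mass is a martingale, one unit of it grows into a peak of height $h$ with probability about $1/(h\ell)$. Such peaks therefore cover a fraction $\ell^3/(h\ell)=h^3/\sigma(h)^4$ of space--time. If these fractions are summable over dyadic $h$, then all of the new mass can be stored in rare peaks. This leads to the function
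\begin{equation}
J(h):=\int_h^\infty\frac{z^2}{\sigma(z)^4}\,\d z .
\end{equation}
At small scales, a count of this kind underlies the nonuniqueness theorem of Mueller, Mytnik and Perkins \cite{MMP}.

From now on we assume that $\sigma>0$ is Lipschitz, and that there are constants $0<\alpha\le\beta<1$ and $C$ with
\begin{equation}\label{reg}
\frac1C\Big(\frac{1+|y|}{1+|z|}\Big)^{\alpha}\le\frac{\sigma(y)}{\sigma(z)}\le C\Big(\frac{1+|y|}{1+|z|}\Big)^{\beta}\qquad\text{whenever }|y|\ge|z|.
\end{equation}
This holds if $\sigma(z)$ is comparable to a regularly varying function of $1+|z|$ with index in $(0,1)$. We may and will take $\beta\ge3/4$. We write $A\asymp B$ when $A/B$ stays between two positive constants. The state space is $\X:=L^1(\R,e^{-|x|}\d x)$, and $(P_t)$ is the Markov semigroup of \eqref{she} on $\X$.

\begin{theorem}\label{th1}
\begin{enumerate}
\item[(1)] Suppose $J(0)<\infty$. Then there is an invariant probability measure $\pi$, carried by continuous functions, such that $u_t$ converges in law to $\pi$ for every bounded $u_0$. The convergence holds in $\X$ and in the sense of finite-dimensional distributions. Moreover,
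\begin{equation}\label{tail}
\pi\{f:|f(0)|>h\}\asymp J(h)\qquad\text{as }h\to\infty .
\end{equation}
\item[(2)] Suppose $J(0)=\infty$. Then there is $c>0$ such that, for every bounded $u_0$, every $x\in\R$ and every $M<\infty$,
\[
\liminf_{N\to\infty}\frac1N\int_0^N\P\{|u_t(x)|>M\}\,\d t\ge c .
\]
In particular, $\{u_t(x)\}_{t>0}$ is not tight.
\end{enumerate}
\end{theorem}

Thus $z^2\sigma(z)^{-4}\d z$ plays the role that the speed measure $\sigma(z)^{-2}\d z$ plays for the diffusion $\d X=\sigma(X)\,\d B$.

The next result measures how quickly the initial data are forgotten. For $t\ge1$, the natural height of a peak of age $t$ is
\[
H(t):=\inf\{h\ge1:\ h\ge t^{1/4}\sigma(h)\}.
\]
Put
\[
N_t(f):=\frac1{H(t)\sqrt t}\int_\R|f(x)|e^{-|x|/(4\sqrt t)}\,\d x,
\]
and call a probability measure on $\X$ \emph{moderate} if $N_t\to0$ in probability under it as $t\to\infty$. Let $\mathcal W$ be the Kantorovich--Rubinstein distance associated with the metric $1\wedge\|f-g\|_\X$. It is complete, and it metrizes weak convergence.

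\begin{theorem}\label{th2}
There is a constant $C$ such that, for all $f,g\in\X$ and $t\ge1$,
\begin{equation}\label{memory}
\mathcal W\big(P_t(f,\cdot),P_t(g,\cdot)\big)\le C\,N_t(f-g).
\end{equation}
A moderate invariant law exists if and only if $J(0)<\infty$. In that case $\pi$ is the only one, and for bounded $u_0$ the distance from the law of $u_t$ to $\pi$ is $O(\int_t^\infty\d s/H(s))$.
\end{theorem}

The third result describes the growth of the solution. We write $\|Z\|_p:=(\E|Z|^p)^{1/p}$.

\begin{theorem}\label{th3}
Let $u_0$ be bounded. For all large $t$, uniformly in $x$,
\begin{equation}\label{growth}
\frac{c\,t}{\int_1^t\d s/H(s)}\le\E|u_t(x)|\le C\,t .
\end{equation}
If $\sigma(z)\asymp(1+|z|)^\gamma$ with $0<\gamma<3/4$, then for every $p\in(0,\infty)$,
\begin{equation}\label{sub}
\|u_t(x)\|_p\asymp t^{1/(4(1-\gamma))}\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

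\begin{remark}
For $\sigma(z)\asymp(1+|z|)^\gamma$ there are three regimes.
\begin{itemize}
\item If $\gamma<3/4$, the solution grows according to \eqref{sub}.
\item If $\gamma=3/4$, it is not tight, and $ct/\log t\le\E|u_t(x)|\le Ct$.
\item If $3/4<\gamma<1$, it converges to an equilibrium with tail $h^{3-4\gamma}$, even though $\E|u_t(x)|\asymp t$.
\end{itemize}
Stronger noise is therefore what makes equilibrium possible. For $\sigma(z)\asymp|z|^{3/4}(\log|z|)^\theta$ at infinity, equilibrium is reached exactly when $\theta>1/4$.
\end{remark}

\begin{remark}
The exponent $3/4$ is also the H\"older threshold for pathwise uniqueness \cite{MP,MMP}, and uniqueness holds at that endpoint \cite{LXY}. Our coefficients are Lipschitz and we use none of those results. In the present problem the endpoint belongs to the nontight phase.
\end{remark}

\begin{remark}
The proof of convergence to an invariant law uses only a lower bound on $\sigma$. It applies to every Lipschitz $\sigma\ge\sigma_0$, where $\sigma_0$ satisfies \eqref{reg} and has a finite integral; one defines $H$ from $\sigma_0$. This includes $\sigma(z)\asymp1+|z|$.
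\end{remark}

We now describe the proofs. The basic tool is an extinction estimate: a nonnegative solution of mean $m$, with enough noise, is still present near a given point at time $t$ with probability $O(m/H(t))$. It belongs to the circle of ideas around the compact support property \cite{MuP,Shiga,Krylov} and the total-mass comparison of \cite{BMP}. We obtain it from an explicit supermartingale. A variant of Mueller's coupling \cite{M93} makes the difference of two solutions into such a nonnegative solution. This gives \eqref{memory}, and convergence follows by summing over $t$.

The converse is harder, because positive and negative mass annihilate each other. We use the convex comparison principle of Cox, Fleischmann and Greven \cite{CFG}, which was carried over to stochastic heat equations in \cite{JKM,CK}. It lets us pass to a model in which mass is created only at sparse random sites. In that model peaks of opposite signs are negatively correlated, and a fixed fraction of the mass survives. As a result, each scale has a definite chance to produce a peak, whatever happened earlier. A localization argument then converts peaks into one-point probabilities.

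We end with notation. Constants $c,C$ depend only on $\sigma$ unless we say otherwise, and $\langle f,g\rangle:=\int fg\,\d x$. For integers $j\ge0$ let
\[
\ell_j:=4^j,\quad t_j:=16^j,\quad H_j:=H(t_j),\quad\omega_j(x):=\ell_j^{-1}e^{-|x|/\ell_j},\quad[f]_{j,y}:=\frac{(\omega_j*|f|)(y)}{H_j},
\]
and $[f]_j:=[f]_{j,0}$. By definition $H(t)\asymp t^{1/4}\sigma(H(t))$. Together with \eqref{reg}, this gives
\begin{equation}\label{Hj}
\ell_j^{1/2}\sigma(H_j)\asymp H_j,\qquad c2^nH_j\le H_{j+n}\le C^nH_j\quad(n\ge0).
\end{equation}
Hence $t_j/H_j\asymp H_j^3/\sigma(H_j)^4$, and
\begin{equation}\label{sumJ}
\sum_{i\ge j}\frac{t_i}{H_i}\asymp\int_{t_j}^\infty\frac{\d t}{H(t)}\asymp J(H_j).
\end{equation}
We also use the following elementary bounds without comment:
\[
p_t*\omega_j\le e^{t/(2t_j)}\omega_j,\qquad p_t\le C\omega_j\ \ (t_j\le t\le t_{j+1}),
\]
\[
[f]_j\le C[f]_{j+1},\qquad[f]_{j,x}\le e^{|x-y|/\ell_j}[f]_{j,y}.
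\]

\section{Comparison principles and a reduction}

Let $\Ct$ be the space of continuous functions that are $O(e^{\lambda|x|})$ for every $\lambda>0$. Equations with Lipschitz coefficients have unique continuous solutions in $\Ct$, and all their moments are $O(e^{\lambda|x|})$, locally uniformly in time \cite{Shiga}. The next two lemmas are versions of known principles. Appendix~\ref{appA} proves them in the form that we need.

\begin{lemma}[Mueller \cite{M91}; see also \cite{Shiga,LXY}]\label{pos}
Suppose $\partial_tD=\frac12\partial_{xx}D+gD\dot W$, where $g$ is bounded and predictable and $D_0\in\Ct$. If $D_0\ge0$, then $D\ge0$. In general, $\E|D_t(x)|\le(p_t*|D_0|)(x)$.
\end{lemma}

The lemma applies to the difference of two solutions $u,u'$ with the same Lipschitz coefficient and the same noise. So solutions are monotone in their initial data, and
\begin{equation}\label{L1}
\E|u_t(x)-u'_t(x)|\le(p_t*|u_0-u_0'|)(x).
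\end{equation}

\begin{lemma}[after \cite{CFG,JKM,CK}]\label{convex}
Let $r(t,x,z)$ be nonrandom and uniformly Lipschitz in $z$, with $0\le r\le\sigma(z)/2$. Assume that $r$ is piecewise constant in $t$, and constant in $x$ on each $[y,y+1)$ with $y\in\mathbf Z$. Let $\Theta$ be convex and Lipschitz, and let $0\le\zeta\le Ce^{-c|x|}$ be continuous. Put $V(f):=\E\,\Theta(\langle v_T,\zeta\rangle)$, where $v$ solves the equation with coefficient $r$ from $v_0=f\in\Ct$.
\begin{enumerate}
\item[(a)] If $g,h\in\Ct$ are nonnegative, then $V(f+g+h)-V(f+g)\ge V(f+h)-V(f)$.
\item[(b)] Let $\hat v$ start from $f$, with coefficient $\sigma$ up to a stopping time $\tau\le\infty$ and with coefficient $r$ afterwards. Then $\E\,\Theta(\langle\hat v_T,\zeta\rangle)\ge V(f)$.
\end{enumerate}
\end{lemma}

Solutions of \eqref{she} from $f\in\X$ exist and are continuous for $t>0$ \cite{CD}. By approximation \eqref{L1} holds for them, so $P_t$ is a Feller semigroup on $\X$.

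By \eqref{L1}, replacing a bounded $u_0$ by $0$ changes $u_t(x)$ by at most $\sup|u_0|$ in $L^1(\P)$. So it will be enough to study $u_0=0$, in which case the law of $u_t(x)$ does not depend on $x$. The Markov property and \eqref{L1} give $\E|u_{s+t}(0)|\le\E|u_s(0)|+\E|u_t(0)|$ in this case, and hence
\begin{equation}\label{lin}
\E|u_t(x)|\le C(1+t)\qquad(u_0=0).
\end{equation}

\section{Extinction estimates}\label{secext}

Let $\T:=\bigcup_{i\ge0}[i,i+\frac12)$, and fix a small $c_0>0$, which depends only on $\sigma$. Given $\delta\in(0,1]$, we call a field $w\ge0$ \emph{$\delta$-noisy} if $w_0\in\Ct$ and $\partial_tw=\frac12\partial_{xx}w+a\dot W$, where $a$ is $w$ times a bounded predictable field and
\begin{equation}\label{noisy}
|a_t(x)|\ge c_0\min\{\sigma(w_t(x)),\,w_t(x)^\beta\}\qquad\text{whenever }t\in\T\text{ and }w_t(x)\ge\delta .
\end{equation}
Two such fields, driven by the same noise, are \emph{opposed} if their coefficients satisfy $a\tilde a\le0$.

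In Sections \ref{secext}--\ref{seclow}, $o(1)$ denotes a nonrandom quantity that tends to zero as $\delta\to0$. It may depend on the scale indices and other fixed parameters, but not on the fields or their initial values. The estimates of this section hold with any center $y$ in place of $0$, and conditionally on the past at any integer time.

\subsection{One scale}

\begin{lemma}\label{one}
Let $w$ be $\delta$-noisy, $j\ge0$ and $K\ge e^3$. Then
\begin{equation}\label{one1}
\P\{[w_{t_j}]_j\ge1/K\}\le CK^{1/3}[w_0]_{j+1}+CK^2\delta .
\end{equation}
If $w$ and $\tilde w$ are opposed, then
\begin{equation}\label{one2}
\P\{[w_{t_j}]_j\wedge[\tilde w_{t_j}]_j\ge1/K\}\le CK^{2/3}[w_0]_{j+1}[\tilde w_0]_{j+1}+CK^2\delta .
\end{equation}
\end{lemma}

\begin{proof}
Replace $w_t(x)$ by $w_{t_jt}(\ell_jx)/H_j$. This multiplies the coefficient by $\ell_j^{1/2}/H_j$. By \eqref{reg}, we have $\min\{\sigma(z),z^\beta\}\ge c\sigma(H_j)(z/H_j)^\beta$ for $0\le z\le H_j$. In view of \eqref{Hj}, the rescaled field satisfies
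\[
|a|\ge cw^\beta\qquad\text{whenever }t\in\T'\text{ and }\delta\le w\le1,
\]
where $\T'\subset[0,1]$ is a nonrandom set of measure $1/2$.

Put $R:=\log K\ge3$, and define
\[
\lambda_t:=\tfrac14+\tfrac32|\T'\cap[0,t]|,\qquad\psi_t(x):=\exp\{-t+\lambda_t(R-|x|)\}\qquad(0\le t\le1).
\]
Then $\lambda_1=1$, $|\partial_x\psi|\le\psi$, and $e^{-1}\le\psi\le K$ on $[-R,R]$. In the sense of distributions,
\begin{equation}\label{psi}
\partial_t\psi+\tfrac12\partial_{xx}\psi\le\big(-\tfrac12+\tfrac32R\,\one_{\T'}(t)\one_{\{|x|\le R\}}\big)\psi .
\end{equation}
Define
\[
X:=\langle w,\psi\rangle,\qquad Y:=\iint e^{-|x-y|}(w\psi)(x)(w\psi)(y)\,\d x\,\d y\le X^2,\qquad Q:=\langle a^2,\psi^2\rangle .
\]
Since $w$ is continuous, the It\^o formulas for $X$ and $Y$ follow by mollifying the kernels.

By \eqref{psi}, the drift of $X$ is at most $-\frac12X+\frac32R\,\one_{\T'}\int_{-R}^Rw\psi\,\d x$. We split this integral according to the size of $w$.
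\begin{itemize}
\item The set $\{w<\delta\}$ contributes at most $2RK\delta$.
\item The set $\{w>1\}$ contributes at most $e\langle w^2,\psi^2\rangle$.
\item Let $m$ be the contribution of $\{\delta\le w\le1\}$. For $t\in\T'$, Jensen's inequality gives $Q\ge cR^{-1}m^{2\beta}$. Considering separately $m\le X/(6R)$ and $m>X/(6R)$, we get $\frac32Rm\le\frac14X+CR^3X^{1-2\beta}Q$.
\end{itemize}
The drift of $X$ is therefore at most
\[
-\tfrac14X+CR^3X^{1-2\beta}Q+6R\langle w^2,\psi^2\rangle+3R^2K\delta .
\]
The operator $\frac12(\partial_{xx}+\partial_{yy})$ sends $e^{-|x-y|}$ to itself minus twice the Dirac mass at $x=y$. Hence the drift of $Y$ is at most
\[
4RX^2-2\langle w^2,\psi^2\rangle+Q .
\]

Now let $Z:=X+3RY$, so that the terms $\langle w^2,\psi^2\rangle$ cancel. The martingale part of $Z$ has integrand
\begin{equation}\label{integrand}
a\psi\,\big\{1+6R\,e^{-|\cdot|}*(w\psi)\big\},
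\end{equation}
so its quadratic variation has rate $Q^Z\ge Q$. Let $\kappa:=R^{-3/(2-2\beta)}$, and note that $\kappa\le R^{-6}\le1/(81R^2)$. When $X\le\kappa$, we have $X\le Z\le2X$ and $12R^2X^2\le X/4$. Thus, up to the time $\tau:=\inf\{t:Z_t\ge\kappa\}$, the drift of $Z$ is at most
\[
C_1R^3Z^{1-2\beta}Q^Z+3R^2K\delta .
\]
(When $Z=0$ the field vanishes and so does the drift.) Let
\[
\Phi(z):=\int_0^z\exp\Big(-\frac{C_1R^3y^{2-2\beta}}{1-\beta}\Big)\d y .
\]
Then $\Phi''=-2C_1R^3z^{1-2\beta}\Phi'$, which is integrable at $0$ because $\beta<1$. Also $c\le\Phi'\le1$ on $[0,\kappa]$. Put $G_t:=\Phi(Z_{t\wedge\tau}\wedge\kappa)$. By the It\^o--Tanaka formula, $G_t-3R^2K\delta t$ is a supermartingale.

In the original variables, $G_0\le2X_0\le CK^{1/4}[w_0]_{j+1}$. On the event in \eqref{one1} we have $X_1\ge e^{-1}>\kappa$, and therefore $G_1=\Phi(\kappa)\ge c\kappa$. Since $1/\kappa$ is a fixed power of $\log K$, Markov's inequality gives \eqref{one1}.

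If $w$ and $\tilde w$ are opposed, then \eqref{integrand} shows that the covariation of $G$ and $\tilde G$ is nonincreasing. Both processes take values in $[0,1]$. So $\E[G_1\tilde G_1]\le G_0\tilde G_0+6R^2K\delta$, and \eqref{one2} follows.
\end{proof}

\begin{corollary}
In the setting of Lemma \ref{one},
\begin{align}
\E\big(1\wedge K[w_{t_j}]_j\big)&\le CK^{1/3}[w_0]_{j+1}+o(1),\label{cor1}\\
\E\big([w_{t_j}]_j\wedge[\tilde w_{t_j}]_j\big)&\le C[w_0]_{j+1}[\tilde w_0]_{j+1}+o(1).\label{cor2}
\end{align}
\end{corollary}

\begin{proof}
Write each expectation as $\int\P\{\,\cdot\ge b\}\,\d b$. Bound the part $b\le\delta^{1/3}$ by $\delta^{1/3}$. For the remaining small $b$ use Lemma \ref{one}; both $b^{-1/3}$ and $b^{-2/3}$ are integrable at zero. This proves \eqref{cor1}. For \eqref{cor2} it remains to treat $b\ge e^{-3}$. The It\^o isometry shows that $[w_{t_j}]_j$ and $[\tilde w_{t_j}]_j$ have nonpositive covariance. Therefore the probability that both exceed $b$ is at most $Cb^{-2}[w_0]_{j+1}[\tilde w_0]_{j+1}$.
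\end{proof}

\subsection{Many scales}

\begin{proposition}\label{ext}
Let $w$ be $\delta$-noisy and $j_0\le m\le k$. Let $s\in[0,t_m]$ be an integer, and suppose that either $m=j_0$ or $s\ge t_{m-1}$. Then
\[
\E\Big(1\wedge\sum_{j=j_0}^k[w_s]_j\Big)\le C\sum_{j=m}^k[w_0]_j+o(1).
\]
\end{proposition}

\begin{proof}
Fix $K$ so large that $CK^{1/3}+2\le K$, where $C$ is the constant in \eqref{cor1}. Let $m':=\max(j_0,m-1)$. For $j_0\le j\le m'$, put $s_j:=s-(t_{j_0}+\dots+t_{j-1})\ge0$ and
\[
M_j:=1\wedge\Big(K[w_{s_j}]_j+\sum_{i=j+1}^ke^{(s-s_j)/(2t_i)}[w_{s_j}]_i\Big).
\]
The exponential factors lie in $[1,2]$. For $j<m'$, condition on $\F_{s_{j+1}}$. Apply \eqref{cor1} to the first term, take first moments of the others, and use the concavity of $x\mapsto1\wedge x$. This gives $\E M_j\le\E M_{j+1}+o(1)$. The expectation in the statement is at most $\E M_{j_0}$. Finally, since $s_{m'}\le16t_{m'}$, first moments give $\E M_{m'}\le C\sum_{j=m}^k[w_0]_j$.
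\end{proof}

\section{Coupling}

\begin{proposition}\label{couple}
Let $F$ be measurable, with $|F(f)-F(g)|\le1\wedge[f-g]_j$ for all $f,g$. Let $m>j$, and let $s\in[t_{m-1},t_m]$ be an integer. Then
\[
|P_sF(f)-P_sF(g)|\le C[f-g]_m\qquad(f,g\in\Ct).
\]
\end{proposition}

\begin{proof}
By comparing each of $f,g$ with $f\vee g$, we may assume that $f\le g$. Let $W'$ be an independent white noise, and define
\[
a_2(z,z'):=\min\Big\{\frac{\sigma(z')}2,\frac{|z'-z|}\delta\Big\},\qquad a_1(z,z'):=\sqrt{\sigma(z')^2-a_2(z,z')^2}.
\]
Both functions are Lipschitz. Let $u$ solve \eqref{she} from $f$, and let $u'$ solve
\[
\partial_tu'=\tfrac12\partial_{xx}u'+a_1(u,u')\dot W+a_2(u,u')\dot W',\qquad u_0'=g .
\]
Since $a_1^2+a_2^2=\sigma(u')^2$, the field $u'$ solves \eqref{she} for another white noise. The difference $D:=u'-u$ solves $\partial_tD=\frac12\partial_{xx}D+a\dot W''$ for a further white noise $W''$, where
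\[
a:=\big\{(a_1-\sigma(u))^2+a_2^2\big\}^{1/2}\le C_\delta|D| .
\]
By Lemma \ref{pos}, $D\ge0$.

We check \eqref{noisy}. We have $a\ge a_2$ and $a\ge|\sigma(u')-\sigma(u)|$. If $a_2=\sigma(u')/2$, then $3a\ge\sigma(u)\vee\sigma(u')\ge c\sigma(D)$, because $|u|\vee|u'|\ge D/2$. Otherwise $a\ge D/\delta$, which is at least $D^\beta$ when $D\ge\delta$. So $D$ is $\delta$-noisy, and Proposition \ref{ext} gives
\[
|P_sF(f)-P_sF(g)|\le\E(1\wedge[D_s]_j)\le C[g-f]_m+o(1).
\]
The left side does not depend on $\delta$. Let $\delta\to0$.
\end{proof}

\section{The creation of peaks}\label{seclow}

Define
\[
q_k:=\frac{t_k/H_k}{\sum_{j=0}^kt_j/H_j}.
\]
By \eqref{sumJ} and the Abel--Dini theorem, $\sum_kq_k=\infty$ if $J(0)=\infty$. If $J(0)<\infty$, then $q_k\asymp t_k/H_k$. This section proves the following.

\begin{proposition}\label{create}
There are $\eps,c>0$ such that, for every $k\ge0$ and every initial function in $\Ct$, the solution of \eqref{she} satisfies
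\begin{equation}\label{create1}
\P\Big\{\sup_{t\le4t_k}[u_t]_{k+1}\ge\eps\Big\}\ge c\,q_k .
\end{equation}
If $u_0=0$, then also $\E\,u_t(0)^+\ge cH_kq_k$ for all $t\ge4t_k$.
\end{proposition}

\subsection{A model with sparse sources}

Fix $k$ and $\eps\in(0,1/H_0]$. Until $\eps$ is chosen, constants do not depend on $k$, $\eps$ or $\delta$. Put
\[
T:=4t_k,\qquad\phi:=\frac{\eps}{\sum_{j\le k}t_j/H_j}\le1,\qquad\text{so that }\phi t_k=\eps H_kq_k .
\]
Let $c_1:=\frac12\inf\sigma$ and
\[
\rho(z):=\tfrac12\min\{\sigma(z),\sigma(-z),|z|^\beta,\delta^{\beta-1}|z|\}.
\]
The function $\rho$ is even and Lipschitz, and $\rho(0)=0$. Let $S$ denote the solution map for the coefficient $\one_\T(t)\rho(z)$. If $g,h\ge0$, then $Sg$ and $-S(-h)$ are opposed $\delta$-noisy fields.

A \emph{source} is a pair of integers $(i,y)$ with $t_k<i\le2t_k$ and $-\ell_k\le y<\ell_k$. Let $\chi_{i,y}$ be independent Bernoulli variables of mean $\phi$, independent of $W$. Let $v$ solve the equation with coefficient
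\begin{equation}\label{r}
r(t,x,z):=\one_\T(t)\rho(z)+c_1\sum_{(i,y)}\chi_{i,y}\one_{[i-\frac12,i)}(t)\one_{[y,y+1)}(x).
\end{equation}
Given the variables $\chi$, this coefficient satisfies the hypotheses of Lemma \ref{convex}. At integer times,
\[
v_i=S_{i-1,i}v_{i-1}+\sum_y\chi_{i,y}\xi_{i,y},\qquad\xi_{i,y}(x):=c_1\int_{i-\frac12}^i\int_y^{y+1}p_{i-s}(x-x')\,W(\d s\,\d x').
\]
The Gaussian fields $\xi_{i,y}$ are independent of each other and of $S$. They satisfy $\E|\xi_{i,y}(x)|\le Ce^{-2|x-y|}$.

Let $\zeta_t:=p_{T-t}*\omega_k$. Then $\zeta_t\le1/\ell_k$ everywhere, and $\zeta_t\ge c/\ell_k$ on $[-\ell_k,\ell_k]$. Define
\[
V_i(g):=\E\big[\langle S_{i,T}\,g,\omega_k\rangle^+\big].
\]
If $g\ge0$, then $V_i(g)=\langle g,\zeta_i\rangle$ and $V_i(-g)=0$. For $g,h\ge0$, the quantity
\[
A_i(g,h):=\langle g,\zeta_i\rangle-V_i(g-h)
\]
measures how much of the positive mass $g$ is annihilated by the negative mass $h$.

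\subsection{An annihilation estimate}

Put $U_y(g):=1\wedge\sum_{j=0}^{k+1}[g]_{j,y}$ and $|h|_y:=1+\int h(x)e^{|x-y|}\d x$.

\begin{lemma}\label{annih}
Let $(i,y)$ be a source. If $g,h\in\Ct$ are nonnegative and $|h|_y<\infty$, then
\[
A_i(g,h)\vee A_i(h,g)\le C\ell_k^{-1}|h|_y\,U_y(g)^{1/2}+e_\delta(h).
\]
Here $e_\delta(h)$ does not depend on $g$, is at most $C_k|h|_y$, and tends to zero as $\delta\to0$.
\end{lemma}

\begin{proof}
Both quantities are at most $\langle h,\zeta_i\rangle\le|h|_y/\ell_k$; for $A_i(g,h)$ this is Jensen's inequality. So we may assume $0<U_y(g)<1$. We treat $A_i(g,h)$. The other case gives the same error terms, since they are symmetric in the two signs.

Measure time from $i$, and let $\bar v:=S(g-h)$, $w:=Sg$ and $\tilde w:=-S(-h)$. Then $\bar v^+\le w$ and $\bar v^-\le\tilde w$. For $s<s'$, conditional Jensen's inequality and the identity $(a-b)^+=a-a\wedge b$, for $a,b\ge0$, give
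\[
\E[\bar v_{s'}^+\mid\F_s]\ge(p_{s'-s}*\bar v_s)^+\ge p_{s'-s}*\bar v_s^+-(p_{s'-s}*w_s)\wedge(p_{s'-s}*\tilde w_s).
\]
Apply this on $[0,1]$ and on $[t_j,t_{j+1}]$ for $0\le j<k$, pairing each time with $\zeta$. Then argue in the same way for $\langle\bar v,\omega_k\rangle^+$ between time $t_k$ and the final time, using $\zeta\le C\omega_k$. The result is
\begin{align}
A_i(g,h)\le{}&\frac1{\ell_k}\int(p_1*g)\wedge(p_1*h)\,\d x+\frac C{\ell_k}\sum_{j<k}H_j\int\E\big([w_{t_j}]_{j,x}\wedge[\tilde w_{t_j}]_{j,x}\big)\d x\notag\\
&+CH_k\,\E\big([w_{t_k}]_k\wedge[\tilde w_{t_k}]_k\big).\label{three}
\end{align}

In the first integral, use $p_1*g$ on $\{|x-y|\le L\}$ and $p_1*h$ elsewhere. This bounds it by $Ce^L[g]_{0,y}+Ce^{-L}|h|_y$. We take $e^{-L}=U_y(g)^{1/2}$.

For the sum, \eqref{cor2} and the first-moment bound for $\tilde w$ show that the integrand is at most
\[
C[g]_{j+1,x}[h]_{j+1,x}+\min\{o(1),C[h]_{j,x}\}.
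\]
The integral of the last term tends to zero with $\delta$, and we put it into $e_\delta(h)$. Since $\omega_{j+1}*\omega_{j+1}\le C\omega_{j+2}$,
\[
H_j\int[g]_{j+1,x}[h]_{j+1,x}\,\d x\le C\int h(x)[g]_{j+2,x}\,\d x\le C|h|_y[g]_{j+2,y}.
\]
Similarly, up to a contribution to $e_\delta(h)$, the last term of \eqref{three} is at most
\[
CH_k[g]_{k+1}[h]_{k+1}\le C\ell_k^{-1}|h|_y[g]_{k+1,y}.
\]
Adding these bounds proves the lemma.
\end{proof}

\subsection{The surviving mass}

\begin{lemma}\label{gain}
There are $\eps_0,\eta,c_2>0$ such that, if $\eps\le\eps_0$ and $[v_0]_{k+1}\le\eps$, then
\[
\E\big[(\langle v_T,\omega_k\rangle-\eta H_k)^+\big]\ge c_2\phi t_k-o(1).
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $v_0\le0$. Add the sources one at a time, in lexicographic order, and let $g_{i,y}$ be the configuration just before $(i,y)$ is added. It is independent of $(\chi_{i,y},\xi_{i,y})$. The Markov property and $V_0\ge0$ give
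\begin{equation}\label{tele}
\E\big[\langle v_T,\omega_k\rangle^+\big]\ge\phi\sum_{(i,y)}\E\big[V_i(g_{i,y}+\xi_{i,y})-V_i(g_{i,y})\big].
\end{equation}

\emph{Step 1: the gain from one source.} Drop the indices. By \eqref{L1} and Lemma \ref{convex}(a),
\begin{align*}
V(g+\xi)-V(g)&\ge V(g+\xi^+)-V(g)-\langle\xi^-,\zeta\rangle\\
&\ge V(\xi^+-g^-)-V(-g^-)-\langle\xi^-,\zeta\rangle=\langle\xi,\zeta\rangle-A(\xi^+,g^-).
\end{align*}
By monotonicity and Lemma \ref{convex}(a), we also have
\[
V(g+\xi)-V(g)\ge V(g-\xi^-)-V(g)\ge V(g^+-\xi^-)-V(g^+)=-A(g^+,\xi^-).
\]
Since $A\ge0$, the two bounds combine to give
\[
V(g+\xi)-V(g)\ge\langle\xi,\zeta\rangle^+-A(\xi^+,g^-)-A(g^+,\xi^-).
\]
The variable $\langle\xi,\zeta\rangle$ is centered Gaussian, with standard deviation at least $c/\ell_k$. Also $\E|\xi^\pm|_y\le C$, and the law of $\xi$ does not depend on $\delta$. By Lemma \ref{annih} and independence, each expectation in the sum in \eqref{tele} is at least
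\begin{equation}\label{each}
\ell_k^{-1}\Big\{c-C\big(\E\,U_y(g_{i,y}^+)\big)^{1/2}-C\big(\E\,U_y(g_{i,y}^-)\big)^{1/2}\Big\}-o(1).
\end{equation}

\emph{Step 2: the background is sparse.} By monotonicity, $g_{i,y}^+\le w_i$, where $w$ starts from $v_0^+$, evolves by $S$, and receives $\chi\xi^+$ at every source. Apply Lemma \ref{convex}(a) with $\Theta(x)=-(1\wedge x)$ and $f=0$. It shows that $g\mapsto\E\,U_y(S_{0,s}g)$ is subadditive on nonnegative functions. Therefore
\[
\E\,U_y(w_i)\le\E\,U_y(S_{0,i}v_0^+)+\phi\sum_{(i',y'):\,i'\le i}\E\,U_y(S_{i',i}\xi^+_{i',y'}).
\]
We apply Proposition \ref{ext} to each term, with $j_0=0$ and with largest index $k+1$. The first term is at most $C[v_0]_{k+1}+o(1)$. For the others, let $m$ be the least index with $i-i'\le t_m$. Since $\sum_{y'}\E\,\xi^+_{i',y'}(x)\le C$, the sum over $y'$ is at most $C\sum_{j\ge m}H_j^{-1}+o(1)\le C/H_m+o(1)$. Hence
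\[
\E\,U_y(g_{i,y}^+)\le C\eps+C\phi\sum_{m\le k}\frac{t_m}{H_m}+o(1)\le C\eps+o(1).
\]
Because $\rho$ is even, the same argument applies to $g_{i,y}^-$, starting from $v_0^-$. There are $2t_k\ell_k$ sources. So if $\eps_0$ is small, \eqref{tele} and \eqref{each} give
\begin{equation}\label{plus}
\E\big[\langle v_T,\omega_k\rangle^+\big]\ge c_3\phi t_k-o(1).
\end{equation}

\emph{Step 3: the mass is at height $H_k$.} Since $v_0\le0$, the dominating field $w$ starts from zero, and $\E w_t(x)\le C\phi t_k$. It is $\delta$-noisy on $[3t_k,T]$. By \eqref{cor1} with $K=1/\eta$,
\[
\E\big[\langle v_T,\omega_k\rangle^+\wedge\eta H_k\big]\le H_k\,\E\big([w_T]_k\wedge\eta\big)\le C\eta^{2/3}\phi t_k+o(1).
\]
Subtract this from \eqref{plus}, and take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{create}]
Fix $\eps\le\eps_0$ so small that $[g]_{k+1}\le\eps$ implies $[g]_k\le\eta$, for all $k$ and $g$. Let $\tau:=\inf\{t:[u_t]_{k+1}\ge\eps\}$. We may assume $[u_0]_{k+1}<\eps$, for otherwise \eqref{create1} is trivial.

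Let $\hat v$ agree with $u$ up to time $\tau$ and use the coefficient \eqref{r} afterwards. Put $\Gamma:=(\langle\hat v_T,\omega_k\rangle-\eta H_k)^+$. Lemma \ref{convex}(b), applied given the variables $\chi$, and Lemma \ref{gain} show that $\E\,\Gamma\ge c_2\phi t_k-o(1)$.

On the other hand, $\Gamma=0$ on $\{\tau>T\}$. On $\{\tau\le T\}$ we have $[u_\tau]_{k+1}=\eps$. Using \eqref{L1} between the sources, and averaging over $\chi$, we find
\[
\E[\Gamma\mid\F_\tau]\le\langle|u_\tau|,\zeta_\tau\rangle+C\phi t_k\le CH_k .
\]
Hence $CH_k\,\P\{\tau\le T\}\ge c_2\eps H_kq_k-o(1)$. Letting $\delta\to0$ gives \eqref{create1}.

Now let $u_0=0$ and $t\ge T$. Use Lemma \ref{convex}(b) with $\tau=\infty$, and with the coefficient that vanishes before time $t-T$ and is the time shift of \eqref{r} afterwards. By \eqref{plus}, $\E[\langle u_t,\omega_k\rangle^+]\ge c_3\eps H_kq_k$. The left side is at most $2\,\E\,u_t(0)^+$.
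\end{proof}

\section{Localization}

In this section $u_0=0$, and we set $u_t:=0$ for $t<0$. For $T>0$ and $\theta\in(0,1]$, define
\[
Q_n:=[T-t_n,T]\times[-\ell_n,\ell_n],\qquad B_n(T):=\Big\{\sup_{Q_n}|u|\ge\theta H_n\Big\}.
\]
The next lemma bounds the probability of seeing a peak, at any large scale, by a one-point quantity.

\begin{lemma}\label{local}
For all $j\ge0$ and $N>0$,
\[
\int_0^N\P\Big(\bigcup_{n\ge j}B_n(T)\Big)\d T\le C_\theta\int_0^N\E\Big(1\wedge\frac{1+|u_t(0)|}{H_j}\Big)\d t .
\]
\end{lemma}

\begin{proof}
For fixed $T$, the supremum of $|u|$ over $[0,T]\times[x,x+1]$ has a third moment that is bounded in $x$. So $\P(B_n)\le C_{T,\theta}\,\ell_nH_n^{-3}$, which is summable by \eqref{Hj}. Almost surely only finitely many $B_n$ occur, and thus
\begin{equation}\label{last}
\P\Big(\bigcup_{n\ge j}B_n\Big)\le\sum_{n\ge j}\P(B_n\setminus B_{n+1}).
\end{equation}

Let $a:=\sigma(u)\one_{\{|u|\le H_{n+1}\}}\one_{Q_{n+1}}\one_{\{t>0\}}$, and let $I$ be the stochastic convolution of $a\dot W$ with the heat kernel. Off $B_{n+1}$, the noise coefficients of $u$ and $I$ agree on $Q_{n+1}$. By the local property of stochastic integrals, $u-I$ then solves the deterministic heat equation inside $Q_{n+1}$. The interior estimate for that equation bounds $\sup_{Q_n}|u-I|$ by a constant times the average of $|u-I|$ over $Q_{n+1}$. Write $\operatorname{av}$ for that average. On $B_n\setminus B_{n+1}$ we obtain
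\begin{equation}\label{interior}
\theta H_n\le C\operatorname{av}\big(|u|\one_{\{|u|\le H_{n+1}\}}\big)+C\sup_{Q_{n+1}}|I| .
\end{equation}

Fix $p>\max(12,1/\alpha)$. We have the standard bound
\begin{equation}\label{maxI}
\E\sup_{Q_{n+1}}|I|^p\le C\ell_n^{p/2}\operatorname{av}\E|a|^p .
\end{equation}
Indeed, rescale to the unit box. By the Burkholder and H\"older inequalities, the $p$th moment of an increment of $I$ over parabolic distance $d$ is at most $Cd^{\,p/2-3}\operatorname{av}\E|a|^p$. Kolmogorov's criterion applies because $p/2-3>3$.

By \eqref{reg} and \eqref{Hj}, $\ell_n^{1/2}|a|\le CH_n\{(1+|u|)/H_n\}^\alpha$. So \eqref{interior}, \eqref{maxI} and spatial stationarity give
\[
\P(B_n\setminus B_{n+1})\le\frac{C_\theta}{t_{n+1}}\int_{(T-t_{n+1})^+}^T\E\Big[\frac{1+|u_t(0)|}{H_n};\ |u_t(0)|\le H_{n+1}\Big]\d t .
\]
Integrate over $T\in[0,N]$ and insert the result into \eqref{last}. To finish, note that by \eqref{Hj},
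\[
\sum_{n\ge j}\frac{1+|z|}{H_n}\one_{\{|z|\le H_{n+1}\}}\le C\Big(1\wedge\frac{1+|z|}{H_j}\Big).\qedhere
\]
\end{proof}

\begin{corollary}\label{lower}
If $u_0=0$, then for all $j\ge0$,
\[
\liminf_{N\to\infty}\frac1N\int_0^N\E\Big(1\wedge\frac{1+|u_t(0)|}{H_j}\Big)\d t\ge c\Big(1\wedge\sum_{k\ge j}q_k\Big).
\]
\end{corollary}

\begin{proof}
Let $\eps$ be as in Proposition \ref{create}. For $k\ge j$ with $8t_k\le T$, let $E_k$ be the event that $[u_t]_{k+1}\ge\eps$ for some $t\in[T-8t_k,T-4t_k]$. These time intervals are disjoint. By \eqref{create1} and the Markov property, $\P(E_k\mid\F_{T-8t_k})\ge cq_k$ almost surely. Therefore
\[
\P\Big(\bigcup_kE_k\Big)\ge1-\prod_{k\ge j,\ 8t_k\le T}(1-cq_k).
\]
Suppose that no $B_n(T)$ with $n\ge j$ occurs. Then, for $t\in[T-t_{k+1},T]$ and $n\ge k+1$, we have $|u_t|\le\theta H_n$ on $[-\ell_n,\ell_n]$. By \eqref{Hj}, this implies $[u_t]_{k+1}\le C\theta$. Choose $\theta$ with $C\theta<\eps$. Then $\bigcup_kE_k\subset\bigcup_{n\ge j}B_n(T)$, and Lemma \ref{local} completes the proof.
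\end{proof}

\section{Proof of Theorem \ref{th1}}

\emph{Part (2).} Here $\sum_{k\ge j}q_k=\infty$ for every $j$. By \eqref{L1}, passing from zero initial data to a bounded $u_0$, and from $0$ to $x$, changes the expectation in Corollary \ref{lower} by at most $\sup|u_0|/H_j$. Moreover,
\[
\E\Big(1\wedge\frac{1+|u_t(x)|}{H_j}\Big)\le\frac{1+M}{H_j}+\P\{|u_t(x)|>M\}.
\]
Average in time, and then let $j\to\infty$.

\medskip
\emph{Part (1), convergence.} First let $u_0=0$, and let $F$ be as in Proposition \ref{couple}. Take an integer $s\ge t_j$, and choose $m>j$ with $t_{m-1}\le s\le t_m$. For $0\le s'\le1$, the Markov property gives
\[
|\E F(u_{s+s'})-\E F(u_s)|=|\E\,P_sF(u_{s'})-P_sF(0)|\le C\,\E[u_{s'}]_m\le\frac C{H(s)}.
\]
Summing these bounds, we obtain
\begin{equation}\label{cauchy}
|\E F(u_t)-\E F(u_s)|\le C\int_s^\infty\frac{\d s'}{H(s')}\qquad(t\ge s).
\end{equation}
The integral is finite by \eqref{sumJ}. Taking $j=0$, we see that the laws of $u_t$ are Cauchy for $\mathcal W$. They converge to a probability measure $\pi$ on $\X$, which is invariant by the Feller property. Since $\pi=\pi P_1$, it is carried by continuous functions.

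Proposition \ref{couple} extends to $f,g\in\X$ when $j=0$, by approximation and \eqref{L1}. For bounded $u_0$ we have $[u_0]_m\to0$, so the same limit is reached from $u_0$. Finally, \eqref{L1} shows that a bounded Lipschitz function of finitely many values of $u_1$ has an expectation that is Lipschitz in $u_0\in\X$. So the finite-dimensional distributions converge as well.

\medskip
\emph{Part (1), the tail.} Again let $u_0=0$. Use \eqref{cauchy} with $F=1\wedge[\,\cdot\,]_j$ and $s=t_j$, together with \eqref{lin} and \eqref{sumJ}. This yields
\begin{equation}\label{mod}
\sup_{t\ge0}\E(1\wedge[u_t]_j)\le C\frac{t_j}{H_j}+CJ(H_j)\le CJ(H_j).
\end{equation}
By \eqref{L1} and \eqref{lin}, $\E[\,|u_{t+t_j}(0)|\mid\F_t]\le CH_j[u_t]_j+Ct_j$. So Jensen's inequality gives
\[
\E\big(1\wedge|u_{t+t_j}(0)|/H_j\big)\le CJ(H_j).
\]
Let $\Lambda$ denote $|f(0)|$ under $\pi$. By a change of variables and \eqref{reg},
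\begin{equation}\label{Jreg}
J(bh)\le Cb^{3-4\beta}J(h)\qquad(0<b\le1,\ bh\ge1).
\end{equation}
Letting $t\to\infty$ above, we conclude that $\P\{\Lambda>h\}\le CJ(h)$ for $h\ge1$.

For the lower bound, Corollary \ref{lower} and $q_k\asymp t_k/H_k$ give, for $h=H_j$ and $bh\ge1$,
\begin{align*}
cJ(h)\le\E\Big(1\wedge\frac{1+\Lambda}h\Big)&\le\frac2h+\frac Ch\int_1^{bh}J(z)\,\d z+\P\{\Lambda>bh\}\\
&\le\frac2h+Cb^{4-4\beta}J(h)+\P\{\Lambda>bh\}.
\end{align*}
By \eqref{Jreg}, $J(h)\ge ch^{3-4\beta}$, so $1/h$ is negligible compared with $J(h)$. Fix $b$ small. Then $\P\{\Lambda>bH_j\}\ge cJ(H_j)$ for all large $j$. In view of \eqref{Hj} and \eqref{Jreg}, this proves \eqref{tail}. \qed

\section{Proof of Theorem \ref{th2}}

Let $s:=\lfloor t\rfloor$, and choose $m\ge1$ with $t_{m-1}\le s\le t_m$. Run both solutions with the same noise for time $t-s$, use \eqref{L1}, and then apply Proposition \ref{couple} with $j=0$. Since $[f-g]_m\le CN_t(f-g)$, this proves \eqref{memory}.

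If $\pi'$ is a moderate invariant law, then \eqref{memory} gives
\[
\mathcal W(\pi',P_t(0,\cdot))\le C\int(1\wedge N_t)\,\d\pi'\longrightarrow0 .
\]
So the solution started from zero converges in law to $\pi'$, and as before its one-point distributions converge too. Theorem \ref{th1} then forces $J(0)<\infty$ and $\pi'=\pi$.

Conversely, suppose $J(0)<\infty$. The function $1\wedge[\,\cdot\,]_j$ is lower semicontinuous on $\X$, so \eqref{mod} shows that $\pi$ is moderate. The rate of convergence follows from \eqref{cauchy} and \eqref{memory}. \qed

\section{Proof of Theorem \ref{th3}}

First let $u_0=0$. The upper bound in \eqref{growth} is \eqref{lin}. For the lower bound, choose $k$ with $4t_k\le t<4t_{k+1}$. By Proposition \ref{create},
\[
\E|u_t(x)|\ge cH_kq_k=\frac{c\,t_k}{\sum_{j\le k}t_j/H_j}\ge\frac{c\,t}{\int_1^t\d s/H(s)} .
\]
The right side tends to infinity, so by \eqref{L1} both bounds extend to bounded $u_0$.

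Now suppose $\sigma(z)\asymp(1+|z|)^\gamma$ with $\gamma<3/4$. Then $H(t)\asymp t^{1/(4(1-\gamma))}$, and this exponent is less than one. So \eqref{growth} gives $\|u_t(x)\|_1\ge cH(t)$.

For $p\ge2$, let $M_p(t):=\sup_{s\le t,\,x\in\R}\|u_s(x)\|_p$, which is finite. The Burkholder and Minkowski inequalities give
\[
M_p(t)\le\sup|u_0|+C_pt^{1/4}(1+M_p(t))^\gamma .
\]
Hence $M_p(t)=O(H(t))$. This proves \eqref{sub} for $p\ge1$, and the upper bound for all $p$. The lower bound for $p<1$ follows by interpolating the $L^1$ norm between $L^p$ and $L^2$. \qed

\appendix

\section{Lattice approximation}\label{appA}

Let $A(t,x,z)$ be predictable and uniformly Lipschitz in $z$, with $A(t,x,0)$ bounded. Let $v$ solve the equation with coefficient $A$ from $f\in\Ct$. For $|i|\le n^2$, put $C_i:=[i/n,(i+1)/n)$ and solve
\begin{equation}\label{lattice}
\d X_i=\frac{n^2}2(X_{i+1}-2X_i+X_{i-1})\,\d t+n\int_{C_i}A(t,y,X_i)\,W(\d t\,\d y),\qquad X_i(0)=f(i/n),
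\end{equation}
with $X_i=0$ for $|i|>n^2$. Let $v^n$ be the step function that equals $X_i$ on $C_i$.

The field $v^n$ satisfies the same mild equation as $v$, with $p_t(x-y)$ replaced by the rescaled kernel $p^n_t(x,y)$ of a killed random walk. This kernel is symmetric, is at most $Ct^{-1/2}$, and has exponential moments that are bounded uniformly in $n$. By the local limit theorem it converges to $p_t(x-y)$ for each $t>0$.

Fix $\mu>0$, and let $d_n(t):=\int\E|v^n_t(x)-v_t(x)|^2e^{-\mu|x|}\d x$. The It\^o isometry gives
\[
d_n(t)\le\gamma_n(t)+C\int_0^t(t-s)^{-1/2}d_n(s)\,\d s,
\]
where, by dominated convergence, $\gamma_n\to0$ pointwise and boundedly on $[0,T]$. Gronwall's lemma shows that $d_n(t)\to0$. Schemes of this kind are standard; see \cite{JKM}.

\begin{proof}[Proof of Lemma \ref{pos}]
Take $A=gz$. Dividing each $X_i$ by the stochastic exponential of its noise turns \eqref{lattice} into a linear differential equation with nonnegative off-diagonal coefficients. So nonnegativity is preserved, and it passes to the limit. For the second assertion, solve separately from $D_0^+$ and $D_0^-$ and take expectations.
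\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
It is enough to prove both claims for \eqref{lattice}. By approximation, we may assume that $r$ is smooth in $z$ and bounded together with its derivatives, that $0\le r\le\sigma$, and that $\Theta$ is smooth with bounded derivatives. The system has the form
\[
\d X_i=(LX)_i\,\d t+\alpha_i(t,X_i)^{1/2}\,\d B_i,\qquad\alpha_i:=n\,r(t,i/n,\cdot)^2,
\]
where the $B_i$ are independent Brownian motions and $L_{li}\ge0$ for $l\ne i$. Let $\mathcal L$ be its generator, and let $\mathcal U(t,x)$ be the expected payoff at time $T$ given $X(t)=x$.

The Hessian $K_{ij}:=\partial_i\partial_j\mathcal U$ is bounded, and is nonnegative at time $T$. Differentiating the backward equation twice gives
\[
-\partial_tK_{ij}=\Big(\mathcal L+\tfrac12\alpha_i'\partial_i+\tfrac12\alpha_j'\partial_j+\tfrac12\one_{\{i=j\}}\alpha_i''\Big)K_{ij}+\sum_l\big(L_{li}K_{lj}+L_{lj}K_{il}\big).
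\]
In the equation for $K_{ij}$, every other entry appears undifferentiated and with a nonnegative coefficient. The Feynman--Kac formula therefore shows that $m(t):=\max_{i,j}\sup_xK_{ij}(t,x)^-$ satisfies $m(t)\le C\int_t^Tm(s)\,\d s$. So all $K_{ij}$ are nonnegative, which proves (a).

For (b), let $\hat X$ be the system whose coefficient is $\sigma$ up to time $\tau$ and $r$ afterwards. By It\^o's formula, $\mathcal U(t,\hat X(t))$ has drift
\[
\tfrac12\one_{\{t\le\tau\}}\sum_i\big(n\sigma(\hat X_i)^2-\alpha_i(t,\hat X_i)\big)K_{ii}\ge0 .
\]
Take expectations.
\end{proof}

\section{Some final remarks}

Theorem \ref{th1}(2) shows that a fixed fraction of the time-averaged law escapes to infinity. We have not shown that all of it does. In the critical case, \eqref{growth} also leaves a logarithmic gap. Two questions remain.

\medskip
\noindent\emph{Open problem 1.} If $J(0)=\infty$, does $|u_t(x)|$ tend to infinity in probability?

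\medskip
\noindent\emph{Open problem 2.} If $\sigma(z)\asymp(1+|z|)^{3/4}$, is $\E|u_t(x)|$ of order $t/\log t$?

\end{document}
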